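\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\numberwithin{equation}{section}

\begin{document}

\title[The diameter bound for the K\"ahler-Ricci flow]{A short proof of the diameter bound for long time solutions of the K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that the normalized K\"ahler-Ricci flow on a compact K\"ahler manifold with nef canonical bundle has uniformly bounded diameter. This contains the diameter theorem of Song, Tian and Zhang, without its assumption on the Ricci curvature. The statement is known. Its earlier proofs combine the uniform $L^\infty$-estimate for degenerate complex Monge-Amp\`ere equations with volume comparison for the Ricci flow, with Green's functions, or with a uniform Sobolev inequality. We use none of these. The volume of a ball is bounded from below by means of Yau's theorem, the H\"ormander-Tian inequality for a fixed metric, and one integration by parts.
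\end{abstract}

\maketitle

\section{Introduction}

The study of Hamilton's Ricci flow \cite{H} on K\"ahler manifolds began with the work of Cao \cite{Cao}. Let $(X,g_0)$ be a compact connected K\"ahler manifold of complex dimension $n$. The normalized K\"ahler-Ricci flow is
\begin{equation}\label{krflow}
\frac{\partial g}{\partial t}=-\Ric(g)-g,\qquad g(0)=g_0 .
\end{equation}
By \cite{TZha}, its solution is defined for all $t\geq 0$ exactly when the canonical bundle $K_X$ is nef. When $K_X$ is semi-ample, Song and Tian \cite{ST1,ST2} showed that the solution converges weakly to a twisted K\"ahler-Einstein current on the canonical model $X_{can}$. A diameter bound is the first step from weak convergence to convergence of metric spaces, which has now been established by Lee, Tosatti and Zhang \cite{LTZ}.

For semi-ample $K_X$, the diameter bound follows from \cite{Cao} in Kodaira dimension $0$ and is due to Wang \cite{W} in Kodaira dimension $n$. In the intermediate cases the flow collapses. Song, Tian and Zhang \cite[Theorem 1.1]{STZ} bounded the diameter under the assumption that the Ricci curvature stays bounded near one fibre of $X\rightarrow X_{can}$, using the relative volume comparison of \cite{TiZ}. Jian and Song \cite{JS} removed this assumption with Bamler's entropy estimates \cite{B}. Guo, Phong, Song and Sturm \cite{GPSS1} then treated nef $K_X$ of nonnegative Kodaira dimension by estimating Green's functions. The general nef case was settled in \cite{V,GT,GPSS2}.

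The purpose of this paper is to give a simpler proof of this result, in the form stated in \cite{GT}.

\begin{theorem}\label{main1}
Let $X$ be a compact connected K\"ahler manifold of dimension $n$ with nef canonical bundle, and let $g(t)$ solve (\ref{krflow}) with an arbitrary initial K\"ahler metric $g_0$. There is a constant $D$ such that
$$\diam(X,g(t))<D \qquad \text{for all } t\geq 0 .$$
Moreover, for each $N>2n$ there is $c>0$ such that
$$\Vol_{g(t)}B_{g(t)}(x,r)\geq c\,r^N\Vol_{g(t)}(X)$$
for all $x\in X$, $0<r\leq 1$ and $t\geq 0$.
\end{theorem}

Semi-ample line bundles are nef, so the main theorem of \cite{STZ} is a special case.

\begin{corollary}\label{mainc}
On a projective manifold with semi-ample canonical bundle, every solution of (\ref{krflow}) has uniformly bounded diameter on $[0,\infty)$, with no assumption on its Ricci curvature.
\end{corollary}

As in \cite{GPSS1}, the flow is needed only to bound the K\"ahler class and the normalized volume form. The rest is an estimate for a single metric. Let $\omega_0$ be the K\"ahler form of $g_0$. For any K\"ahler form $\omega$ on $X$, we introduce the probability measures
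$$\mu_\omega=\frac{\omega^n}{\int_X\omega^n},\qquad \Omega=\mu_{\omega_0}.$$

\begin{theorem}\label{main2}
Given $A\geq 1$ and $N>2n$, there is $c=c(X,\omega_0,A,N)>0$ with the following property. Let $\omega$ be a K\"ahler form on $X$ such that
\begin{enumerate}
\item $\omega\leq A\omega_0+\ddbar\varphi$ for some $\varphi\in C^\infty(X,\mathbb{R})$,
\item $\mu_\omega\leq A\Omega$.
\end{enumerate}
Then $\mu_\omega(B_\omega(x,r))\geq c\,r^N$ for all $x\in X$ and $0<r\leq 1$, and $\diam(X,\omega)<2/c$.
\end{theorem}

This statement is also known \cite{GT,GPSS2}. The shortest earlier route to it that we know of is the recent proof by Guo, Song and Sturm \cite{GSS1} of the uniform Sobolev inequality of \cite{GPSS3,GPSS2}. It starts from the $L^\infty$-estimate for Monge-Amp\`ere equations in degenerating classes \cite{Kol,EGZ,DP,GPT} (see \cite{GSS2} for a new approach to Ko\l{}odziej's estimate). An auxiliary Monge-Amp\`ere equation turns this into an $L^\infty$-estimate for the Poisson equation. An auxiliary Poisson equation then gives the Sobolev inequality, from which the volume of balls is estimated. That route yields more than Theorem \ref{main2}, and it allows an entropy bound in place of (2). The other proofs in the collapsing case cited above also depend on the Monge-Amp\`ere $L^\infty$-estimate.

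Our observation is that the diameter bound needs neither of the two $L^\infty$-estimates, nor the Sobolev inequality. Given a ball of measure $v$, we solve one Monge-Amp\`ere equation whose potential $u$ has Laplacian at least of order $v^{-1/n}$ on the half ball when $v$ is small. We test this against a cut-off function times $e^{\delta u}$. We never bound $u$: it is a difference of two quasi-plurisubharmonic functions, so it is exponentially integrable, and for small $\delta$ the weight $e^{\delta u}$ costs only an arbitrarily small power of $v$. The gain $v^{1/n}$ absorbs this cost. Only two theorems are quoted in the proof, Yau's existence theorem and the H\"ormander-Tian inequality, and both are already used in the route described above.

Several of the individual steps are borrowed. Concentrating a Monge-Amp\`ere measure on a set and applying the arithmetic-geometric mean inequality is the idea of the volume-capacity estimate of Dinew and Ko\l{}odziej \cite[Proposition 2.1]{DK}. Auxiliary equations were used on geodesic balls by Fu, Guo and Song \cite{FGS} and by Guo and Song \cite{GS}. The latter paper obtains an inequality of the same shape as Proposition \ref{twoballs}, from a Ricci lower bound and the $L^\infty$-estimate. The integration by parts is the classical one of Caccioppoli and Picone, which is applied in \cite{GSS1} to a Poisson equation with a different weight. The estimate in Lemma \ref{expint} occurs in \cite{GT}, and the passage from two concentric balls to a volume lower bound is a version of the argument of Akutagawa \cite{Ak} and Carron \cite{Car}. What is new is the direct combination of these steps with a potential that is not known to be uniformly bounded.

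The paper has two further sections. Section 2 contains the proof of Theorem \ref{main2}. In Section 3 we check its two hypotheses along the flow, by a known argument that we give in full, and deduce Theorem \ref{main1}. We do not treat the Gromov-Hausdorff convergence theorems of \cite{STZ}.

\section{Proof of Theorem \ref{main2}}

We begin by stating the two classical results that will be used. The first is Yau's theorem \cite{Y}, of which we need only the existence statement.

\begin{theorem}\label{yau}
Let $\omega$ be a K\"ahler form on $X$ and let $F$ be a smooth positive function with $\int_XF\,d\mu_\omega=1$. Then there is $u\in C^\infty(X,\mathbb{R})$ with
\begin{equation}\label{ma}
\omega+\ddbar u>0,\qquad (\omega+\ddbar u)^n=F\omega^n .
\end{equation}
\end{theorem}

The second is the inequality of H\"ormander \cite[Section 4.4]{Ho} and Tian \cite[Proposition 2.1]{Ti}. It involves only the fixed metric $\omega_0$.

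\begin{theorem}\label{alpha}
There are $\alpha_0,K_0>0$, depending only on $(X,\omega_0)$, such that
$$\int_X e^{\alpha_0(\sup_X\psi-\psi)}\,\Omega\leq K_0$$
for every $\psi\in C^\infty(X,\mathbb{R})$ with $\omega_0+\ddbar\psi\geq 0$.
\end{theorem}

For the rest of this section, $\omega$, $\varphi$, $A$ and $N$ are as in Theorem \ref{main2} and $\mu=\mu_\omega$. Distances, balls, $\nabla$ and $\Delta$ are those of the Riemannian metric of $\omega$, so that $\Delta u=2\tr_\omega(\ddbar u)$. We set
$$\alpha=\alpha_0/A,\qquad K=2AK_0 .$$

The hypotheses (1) and (2) enter only through the next lemma.

\begin{lemma}\label{expint}
Let $u$ be smooth with $\omega+\ddbar u>0$. After adding a constant to $u$, we have
$$\int_Xe^{\alpha|u|}\,d\mu\leq K .$$
\end{lemma}

\begin{proof}
Normalize $\varphi$, and then $u$, so that $\varphi$ and $\psi=\varphi+u$ both have supremum $0$. By (1),
$$A\omega_0+\ddbar\varphi\geq\omega>0,\qquad A\omega_0+\ddbar\psi\geq\omega+\ddbar u>0 .$$
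Hence Theorem \ref{alpha} applies to $\varphi/A$ and to $\psi/A$. Since $\varphi,\psi\leq 0$, we have $|u|=|\psi-\varphi|\leq\max(-\varphi,-\psi)$. By (2),
$$\int_Xe^{\alpha|u|}\,d\mu\leq A\int_X\left(e^{-\alpha\varphi}+e^{-\alpha\psi}\right)\Omega\leq 2AK_0 .$$
\end{proof}

The following integration by parts is valid for any K\"ahler metric.

\begin{lemma}\label{parts}
Let $u$ solve (\ref{ma}). For every Lipschitz function $\eta$ and every $\delta>0$,
$$\int_X\eta^2F^{1/n}e^{\delta u}\,d\mu\leq\int_X\left(\eta^2+\frac{|\nabla\eta|^2}{2n\delta}\right)e^{\delta u}\,d\mu .$$
\end{lemma}

\begin{proof}
The arithmetic-geometric mean inequality for the eigenvalues of $\omega+\ddbar u$ with respect to $\omega$ gives
$$F^{1/n}\leq\frac1n\tr_\omega(\omega+\ddbar u)=1+\frac{\Delta u}{2n}.$$
Multiply by $\eta^2e^{\delta u}$ and integrate. The lemma follows because
\begin{align*}
\int_X\eta^2e^{\delta u}\Delta u\,d\mu
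&=-\int_X\left(2\eta\langle\nabla\eta,\nabla u\rangle+\delta\eta^2|\nabla u|^2\right)e^{\delta u}\,d\mu\\
&=\frac1\delta\int_X\left(|\nabla\eta|^2-|\nabla\eta+\delta\eta\nabla u|^2\right)e^{\delta u}\,d\mu
\leq\frac1\delta\int_X|\nabla\eta|^2e^{\delta u}\,d\mu .
\end{align*}
\end{proof}

Together, the two lemmas compare a ball with its half ball.

\begin{proposition}\label{twoballs}
There is $C=C(X,\omega_0,A,N)$ such that, for all $x\in X$ and $0<r\leq 1$,
$$\mu(B(x,r/2))\leq C\,r^{-1}\mu(B(x,r))^{1+1/N}.$$
\end{proposition}

\begin{proof}
Write $B=B(x,r)$, $B'=B(x,r/2)$ and $v=\mu(B)$. Since $N>2n$, we can define $p>2n$ and $\delta>0$ by
$$\frac1n-\frac2p=\frac2N,\qquad \delta=\frac{\alpha}{p}.$$
Choose a smooth function $\zeta:X\rightarrow[0,1]$ that equals $1$ on $B'$ and $0$ outside $B$, and put
$$F=\frac{\zeta+v}{\int_X(\zeta+v)\,d\mu}.$$
The denominator is at most $2v$, so $F\geq 1/(2v)$ on $B'$. Let $u$ be the solution of (\ref{ma}) given by Theorem \ref{yau}, normalized as in Lemma \ref{expint}. By H\"older's inequality,
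\begin{equation}\label{holder}
\int_Be^{\pm\delta u}\,d\mu\leq\left(\int_Xe^{\alpha|u|}\,d\mu\right)^{1/p}v^{1-1/p}\leq K^{1/p}v^{1-1/p}.
\end{equation}

Now take $\eta=\min\{1,\max\{0,2-2d(x,\cdot)/r\}\}$. It equals $1$ on $B'$, vanishes outside $B$, and satisfies $|\nabla\eta|\leq(2/r)\mathbf{1}_B$ almost everywhere. Since $r\leq 1$, Lemma \ref{parts} gives
\begin{equation}\label{gain}
\int_{B'}e^{\delta u}\,d\mu\leq C_1r^{-2}v^{1/n}\int_Be^{\delta u}\,d\mu,
\qquad C_1=2^{1/n}\left(1+\frac{2}{n\delta}\right).
\end{equation}
By the Cauchy-Schwarz inequality, (\ref{gain}) and (\ref{holder}),
$$\mu(B')^2\leq\int_{B'}e^{\delta u}\,d\mu\int_{B'}e^{-\delta u}\,d\mu
\leq C_1K^{2/p}\,r^{-2}\,v^{2+1/n-2/p}.$$
The exponent of $v$ is $2+2/N$, and we take square roots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix $x\in X$ and set
$$\Theta(r)=r^{-N}\mu(B(x,r)),\qquad m=\inf_{0<r\leq 1}\Theta(r).$$
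We have $m\leq\Theta(1)\leq 1$. Also $m>0$, because $\omega$ is smooth and $N>2n$; no uniformity is claimed at this point. Proposition \ref{twoballs} says that
$$m\leq\Theta(r/2)\leq 2^NC\,\Theta(r)^{1+1/N}\qquad\text{for } 0<r\leq 1 .$$
Taking the infimum over $r$ gives $m\leq 2^NC\,m^{1+1/N}$, that is,
$$m\geq c:=(2^NC)^{-N}.$$
This is the volume estimate.

On a minimizing geodesic of length $\ell=\diam(X,\omega)$, mark the points at distance $0,2,\dots,2\lfloor\ell/2\rfloor$ from one end. The open unit balls centred at these points are disjoint, and each has measure at least $c$. As $\mu(X)=1$, we obtain $\ell/2<\lfloor\ell/2\rfloor+1\leq 1/c$.
\end{proof}

\section{Proof of Theorem \ref{main1} for long time solutions}

It remains to show that the K\"ahler forms $\omega(t)$ of $g(t)$ satisfy the hypotheses of Theorem \ref{main2} with one constant $A$ for all $t$. It is convenient to undo the normalization. With $s=e^t-1$, the forms $\tilde\omega(s)=(1+s)\,\omega(t)$ satisfy
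$$\partial_s\tilde\omega=-\Ric(\tilde\omega),\qquad\tilde\omega(0)=\omega_0,\qquad 0\leq s<\infty .$$
We write a dot for $\partial_s$ and define
$$\chi=-\Ric(\omega_0),\qquad
\phi(s)=\int_0^s\log\frac{\tilde\omega(\sigma)^n}{\Omega}\,d\sigma,\qquad
V(s)=\int_X\tilde\omega(s)^n .$$
Then $\ddbar\dot\phi=-\Ric(\tilde\omega)-\chi=\partial_s\tilde\omega-\chi$, and so
\begin{equation}\label{potential}
\tilde\omega=\omega_0+s\chi+\ddbar\phi,\qquad\tilde\omega^n=e^{\dot\phi}\,\Omega .
\end{equation}
Fix $A_0\geq 1$ with $\omega_0+\chi\leq A_0\omega_0$.

The first estimate is a standard maximum principle, as in \cite{TZha}.

\begin{lemma}\label{maxp}
For $s>0$ we have $\dot\phi\leq\phi/s+n$.
\end{lemma}

\begin{proof}
Let $Q=s\dot\phi-\phi-ns$. By (\ref{potential}), $\ddot\phi=\tr_{\tilde\omega}(\chi+\ddbar\dot\phi)$, and therefore
$$\dot Q-\tr_{\tilde\omega}(\ddbar Q)=\tr_{\tilde\omega}(s\chi+\ddbar\phi)-n=-\tr_{\tilde\omega}\omega_0<0 .$$
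Since $Q=0$ at $s=0$, the maximum principle gives $Q\leq 0$.
\end{proof}

The second estimate uses Jensen's inequality in the manner of \cite[Section 4.2]{GS}.

\begin{lemma}\label{jensen}
For $s\geq 1$ we have $\phi/s\leq\log V(s)+(A_0/\alpha_0)\log K_0$.
\end{lemma}

\begin{proof}
By (\ref{potential}) and Stokes' theorem, for any $\sigma\geq 0$,
$$\dot V(\sigma)=n\int_X\chi\wedge\tilde\omega(\sigma)^{n-1}
=\lim_{T\rightarrow\infty}\frac nT\int_X\tilde\omega(T)\wedge\tilde\omega(\sigma)^{n-1}\geq 0 .$$
Jensen's inequality gives $\int_X\dot\phi(\sigma)\,\Omega\leq\log V(\sigma)\leq\log V(s)$ for $\sigma\leq s$. Averaging over $\sigma\in[0,s]$, we see that $\psi=\phi(s)/s$ satisfies
$$\int_X\psi\,\Omega\leq\log V(s).$$
For $s\geq 1$ we have $A_0\omega_0+\ddbar\psi\geq\tilde\omega(s)/s>0$. Theorem \ref{alpha}, applied to $\psi/A_0$, and Jensen's inequality now give
$$\sup_X\psi-\int_X\psi\,\Omega\leq\frac{A_0}{\alpha_0}\log K_0 .$$
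Adding the last two inequalities proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By (\ref{potential}), for all $t\geq 0$,
$$\omega(t)=\frac{\omega_0+s\chi}{1+s}+\ddbar\frac{\phi}{1+s}\leq A_0\omega_0+\ddbar\frac{\phi}{1+s}.$$
This is hypothesis (1). The measure $\mu_\omega$ does not change when $\omega$ is rescaled, so Lemmas \ref{maxp} and \ref{jensen} give
$$\frac{\mu_{\omega(t)}}{\Omega}=\frac{e^{\dot\phi}}{V(s)}\leq e^nK_0^{A_0/\alpha_0}\qquad\text{for } s\geq 1 .$$
For $0\leq s\leq 1$ this ratio is bounded by compactness. Thus hypothesis (2) also holds with a constant independent of $t$. Theorem \ref{main2} gives the volume estimate for every $N>2n$, and any one choice, say $N=4n$, gives the diameter bound with $D=2/c$.
\end{proof}

\begin{thebibliography}{GPSS3}

\bibitem[Ak]{Ak} K. Akutagawa, \emph{Yamabe metrics of positive scalar curvature and conformally flat manifolds}, Differential Geom. Appl. 4 (1994), 239--258.

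\bibitem[B]{B} R. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem[Cao]{Cao} H.-D. Cao, \emph{Deformation of K\"ahler metrics to K\"ahler-Einstein metrics on compact K\"ahler manifolds}, Invent. Math. 81 (1985), 359--372.

\bibitem[Car]{Car} G. Carron, \emph{In\'egalit\'es isop\'erim\'etriques de Faber-Krahn et cons\'equences}, S\'emin. Congr. 1, Soc. Math. France, 1996, 205--232.

\bibitem[DP]{DP} J.-P. Demailly and N. Pali, \emph{Degenerate complex Monge-Amp\`ere equations over compact K\"ahler manifolds}, Internat. J. Math. 21 (2010), 357--405.

\bibitem[DK]{DK} S. Dinew and S. Ko\l{}odziej, \emph{A priori estimates for complex Hessian equations}, Anal. PDE 7 (2014), 227--244.

\bibitem[EGZ]{EGZ} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{A priori $L^\infty$-estimates for degenerate complex Monge-Amp\`ere equations}, Int. Math. Res. Not. (2008), rnn070.

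\bibitem[FGS]{FGS} X. Fu, B. Guo and J. Song, \emph{Geometric estimates for complex Monge-Amp\`ere equations}, J. Reine Angew. Math. 765 (2020), 69--99.

\bibitem[GT]{GT} V. Guedj and T. D. T\^o, \emph{K\"ahler families of Green's functions}, J. \'Ec. polytech. Math. 12 (2025), 319--339.

\bibitem[GPSS1]{GPSS1} B. Guo, D. H. Phong, J. Song and J. Sturm, \emph{Diameter estimates in K\"ahler geometry}, Comm. Pure Appl. Math. 77 (2024), 3520--3556.

\bibitem[GPSS2]{GPSS2} B. Guo, D. H. Phong, J. Song and J. Sturm, \emph{Diameter estimates in K\"ahler geometry II: removing the small degeneracy assumption}, Math. Z. 308 (2024), Paper No. 43.

\bibitem[GPSS3]{GPSS3} B. Guo, D. H. Phong, J. Song and J. Sturm, \emph{Sobolev inequalities on K\"ahler spaces}, arXiv:2311.00221.

\bibitem[GPT]{GPT} B. Guo, D. H. Phong and F. Tong, \emph{On $L^\infty$ estimates for complex Monge-Amp\`ere equations}, Ann. of Math. (2) 198 (2023), 393--418.

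\bibitem[GS]{GS} B. Guo and J. Song, \emph{Local noncollapsing for complex Monge-Amp\`ere equations}, arXiv:2201.02930.

\bibitem[GSS1]{GSS1} B. Guo, J. Song and J. Sturm, \emph{A short proof of the uniform Sobolev inequality on K\"ahler spaces}, arXiv:2612.34995.

\bibitem[GSS2]{GSS2} B. Guo, J. Song and J. Sturm, \emph{An elementary proof of Ko\l{}odziej's $L^\infty$-estimate}, arXiv:2612.34180.

\bibitem[H]{H} R. S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.

\bibitem[Ho]{Ho} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem[JS]{JS} W. Jian and J. Song, \emph{Diameter estimates for long-time solutions of the K\"ahler-Ricci flow}, Geom. Funct. Anal. 32 (2022), 1335--1356.

\bibitem[Kol]{Kol} S. Ko\l{}odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998), 69--117.

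\bibitem[LTZ]{LTZ} M.-C. Lee, V. Tosatti and J. Zhang, \emph{Gromov-Hausdorff limits of immortal K\"ahler-Ricci flows}, arXiv:2602.19913.

\bibitem[ST1]{ST1} J. Song and G. Tian, \emph{The K\"ahler-Ricci flow on surfaces of positive Kodaira dimension}, Invent. Math. 170 (2007), 609--653.

\bibitem[ST2]{ST2} J. Song and G. Tian, \emph{Canonical measures and K\"ahler-Ricci flow}, J. Amer. Math. Soc. 25 (2012), 303--353.

\bibitem[STZ]{STZ} J. Song, G. Tian and Zhenlei Zhang, \emph{Collapsing behavior of Ricci-flat K\"ahler metrics and long time solutions of the K\"ahler-Ricci flow}, arXiv preprint, April 2019.

\bibitem[Ti]{Ti} G. Tian, \emph{On K\"ahler-Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. 89 (1987), 225--246.

\bibitem[TiZ]{TiZ} G. Tian and Zhenlei Zhang, \emph{Relative volume comparison of Ricci flow}, Sci. China Math. 64 (2021), 1937--1950.

\bibitem[TZha]{TZha} G. Tian and Zhou Zhang, \emph{On the K\"ahler-Ricci flow on projective manifolds of general type}, Chinese Ann. Math. Ser. B 27 (2006), 179--192.

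\bibitem[V]{V} D.-V. Vu, \emph{Uniform diameter and non-collapsing estimates for K\"ahler metrics}, J. Geom. Anal. 36 (2026), Paper No. 75.

\bibitem[W]{W} B. Wang, \emph{The local entropy along Ricci flow. Part A: the no-local-collapsing theorems}, Camb. J. Math. 6 (2018), 267--346.

\bibitem[Y]{Y} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
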